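\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{prob}{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}

\begin{document}

\title[Randomly perturbed sets with more colours]{Schur properties of randomly perturbed sets with more than two colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of integers is \emph{$r$-Schur} if each of its $r$-colourings has a monochromatic solution of $x+y=z$. Das, Knierim and Morris determined how many random elements of $[n]$ turn a set of given size above $n/2$ into a $2$-Schur set, and asked for the answer with more colours. We settle the case of three colours, up to constant factors, for base sets of every size. In the worst case, a set of size $\lceil n/2\rceil+t\le\lceil4n/5\rceil$ needs of order $\min\{n^{1/2},nt^{-2/3}\}$ random integers. A set of size $\lceil 4n/5\rceil+t$ needs of order $\min\{n^{1/3},nt^{-1}\}$, until its size alone forces it to be $3$-Schur. For four colours we find the threshold for all sizes up to $13n/14$. For any number of colours we find it up to a logarithmic factor, outside two ranges of $o(n)$ sizes.
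\end{abstract}

\maketitle

\section{Introduction}

A \emph{Schur triple} is a triple $(x,y,z)$ of positive integers with $x+y=z$, where $x=y$ is allowed, and a set without one is \emph{sum-free}. We call a set \emph{$r$-colourable} if it is a union of $r$ sum-free sets, and \emph{$r$-Schur} otherwise. By Schur's theorem, $[n]$ is $r$-Schur once $n$ is large.

The extremal question is to find the size $M_r(n)$ of a largest $r$-colourable subset of $[n]$. One has $M_1(n)=\lceil n/2\rceil$, and Hu~\cite{Hu} proved that $M_2(n)=\lceil4n/5\rceil$. Abbott and Wang~\cite{AW} gave constructions for all $r$, showing in particular that $M_3(n)\ge\lceil13n/14\rceil$, and conjectured them to be optimal.

The probabilistic question concerns the set $[n]_p$, which contains each element of $[n]$ independently with probability $p$. It was answered by Graham, R\"odl and Ruci\'nski~\cite{GRR} for two colours and by R\"odl and Ruci\'nski~\cite{RR} in general. As usual, \emph{whp} means with probability tending to $1$.

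\begin{thm}\label{thm:random}
Fix $r\ge2$. Whp $[n]_p$ is $r$-colourable if $p=o(n^{-1/2})$, and $r$-Schur if $p=\omega(n^{-1/2})$.
\end{thm}

\subsection*{Randomly perturbed sets of integers}
Between these two questions lies the study of $A\cup[n]_p$ for an arbitrary base set $A\subseteq[n]$. Aigner-Horev and Person~\cite{AHP} obtained the first result in this model.

\begin{thm}\label{thm:ahp}
If $|A|=\Omega(n)$ and $p=\omega(n^{-2/3})$, then whp $A\cup[n]_p$ is $2$-Schur.
\end{thm}

The main theorem of Das, Knierim and Morris~\cite[Theorem 1.4]{DKM} states that for $|A|=M_1(n)+t\le M_2(n)$, the worst-case threshold for being $2$-Schur is $\min\{n^{-2/3},t^{-1}\}$. For $r\ge3$ colours, these two papers observe that the threshold stays at $n^{-1/2}$ while $|A|\le M_{r-2}(n)$, since two colours can be reserved for the random set. Problem~2 of~\cite{DKM} asks for the threshold for larger base sets, and we know of no earlier progress on it.

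Our main result extends the theorem of Das, Knierim and Morris, which is the case $k=1$, $r=2$ below, to every number of colours and all sizes up to $M_3(n)$.

\begin{thm}\label{thm:main}
Fix $k\in\{1,2\}$ and $r>k$. Let $t=t(n)$ be a positive integer with $M_k(n)+t\le M_{k+1}(n)$, and put
\[
p^*=\begin{cases}
\min\{n^{-2/3},t^{-1}\}&\text{if }r=k+1,\\
\min\{n^{-1/2},t^{-2/3}\}&\text{if }r=k+2,\\
n^{-1/2}&\text{if }r\ge k+3.
\end{cases}
\]
\begin{enumerate}
\item[(0)] Some $A\subseteq[n]$ of size $M_k(n)+t$ is such that $A\cup[n]_p$ is whp not $r$-Schur whenever $p=o(p^*)$.
\item[(1)] Every $A\subseteq[n]$ of size $M_k(n)+t$ is such that $A\cup[n]_p$ is whp $r$-Schur whenever $p=\omega(p^*)$.
\end{enumerate}
\end{thm}

The new cases are $(k,r)=(1,3)$, $(2,3)$ and $(2,4)$. The first two solve Problem~2 of~\cite{DKM} for three colours: the threshold for base sets of size $m$ has order
\[
\begin{cases}
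n^{-1/2}&\text{if } m\le n/2+n^{3/4},\\
(m-n/2)^{-2/3}&\text{if } n/2+n^{3/4}\le m\le 4n/5+n^{2/3},\\
(m-4n/5)^{-1}&\text{if } 4n/5+n^{2/3}\le m\le M_3(n).
\end{cases}
\]
The proof does not need the value of $M_3(n)$.

\subsection*{Base sets far from colourable}
We say that $A$ is \emph{$s$-far from $k$-colourable} if deleting fewer than $s$ of its elements always leaves a $k$-Schur set. The next theorem applies to such sets whatever their density, and needs only small random integers.

\begin{thm}\label{thm:far}
Fix $k\ge1$ and $\eps,\eta\in(0,1]$, and let $A\subseteq[n]$ be $\eps n$-far from $k$-colourable. Put $\kappa=1$ if $k\le2$ and $\kappa=\log n$ otherwise.
\begin{enumerate}
\item[(a)] If $p=\omega(\kappa n^{-1})$, then whp $A\cup[\eta n]_p$ is $(k+1)$-Schur.
\item[(b)] If $p=\omega(\kappa^{1/3}n^{-2/3})$, then whp $A\cup[\eta n]_p$ is $(k+2)$-Schur.
\end{enumerate}
\end{thm}

A set of size $M_k(n)+t$ is $t$-far from $k$-colourable. Together with the simple constructions at the start of Section~\ref{sec:zero}, this gives the following.

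\begin{cor}\label{cor:allk}
Let $k\ge3$ and $t=\Omega(n)$. Then Theorem~\ref{thm:main} remains true, provided that in its $1$-statement $p^*$ is multiplied by $\log n$ when $r=k+1$, and by $(\log n)^{1/3}$ when $r=k+2$.
\end{cor}

\subsection*{Organisation and remarks}
Section~\ref{sec:tools} collects our tools. In Section~\ref{sec:dense} we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:far} and from the existence of a certain $(k+1)$-Schur configuration of bounded size. The use of such configurations goes back to~\cite{AHP}. Our lower bound construction, and the division into cases by stability, are modelled on~\cite{DKM}.

The two deferred results are proved in Section~\ref{sec:limits}. With three colours, a few random integers do not force any colour to be rare in $A$. They only force one colour to occupy at most half of $A$ locally. We pass to a limit on a compact connected group, in the manner of Szegedy~\cite{Sz}, and recolour each point with the more popular of the other two colours. Kneser's inequality shows that this can fail only at ties, and its equality case lets us break them. Section~\ref{sec:conc} describes what we leave open.

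\section{Terminology and tools}\label{sec:tools}

\subsection{Notation}
A \emph{Schur colouring} is a colouring whose classes are sum-free. A colour is \emph{$(\delta,\ell)$-dense} if it appears at least $\delta\ell$ times in some interval of $\ell$ integers. We write $\T=\mathbb R/\Z$ and $\e(\theta)=e^{2\pi i\theta}$, and $\|\theta\|$ is the distance from $\theta$ to $0$ in $\T$. Compact groups, including finite ones, carry their Haar probability measure $\mu$, and characters take values in $\T$. We put
\[
\Lambda(f,g,h)=\iint f(x)g(y)h(x+y)\,dx\,dy,\qquad \Lambda(f)=\Lambda(f,f,f).
\]

Throughout, $q=2$ if $k=1$ and $q=5$ if $k=2$, so that $M_k(n)=n-\lfloor n/q\rfloor$. If non-zero integers satisfy $z+z'=z''$, then their absolute values form a Schur triple in some order. Every $k$-colouring of the edges of $K_{q+1}$ has a monochromatic triangle, and so
\begin{equation}\label{eq:clique}
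\text{the distances between any $q+1$ distinct integers form a $k$-Schur set.}
\end{equation}

\subsection{Number theoretic tools}
We use Green's removal lemma~\cite{Green}.

\begin{thm}\label{thm:removal}
For each $\eps>0$ there is $\delta>0$ such that any subset of $[n]$ with at most $\delta n^2$ Schur triples can be made sum-free by deleting at most $\eps n$ elements.
\end{thm}

The following stability theorem is due to Freiman~\cite{Fr} for $k=1$ and to Tran~\cite{Tran} for $k=2$.

\begin{thm}\label{thm:stab}
Let $k\in\{1,2\}$. A $k$-colourable subset of $[n]$ of size $M_k(n)-o(n)$ differs in $o(n)$ elements from one of the sets
\[
E_{\rm int}=\{x\in[n]:x>n/q\},\qquad E_{\rm mod}=\{x\in[n]:q\nmid x\}.
\]
\end{thm}

We also need Kneser's inequality and its equality case~\cite{Kn}. The form below follows on letting $\eps\to0$ in Corollary~1.2 and Theorem~1.5 of Tao~\cite{Tao}, as is done in Section~3 of that paper.

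\begin{thm}\label{thm:kneser}
Let $U,U'$ have positive measure in a compact connected abelian group, and let $O=\{1_U*1_{U'}>0\}$. Then $\mu(O)\ge\min\{1,\mu(U)+\mu(U')\}$. If $\mu(O)=\mu(U)+\mu(U')<1$, then up to null sets $U$ and $U'$ are preimages of arcs under the same non-zero character.
\end{thm}

\begin{cor}\label{cor:kneser}
Let $f,f',f''$ be $[0,1]$-valued functions on such a group, with positive integrals and $\Lambda(f,f',f'')=0$. Then $\int f+\int f'+\int f''\le1$. In the case of equality, the functions agree almost everywhere with $1_I\circ\gamma$, $1_{I'}\circ\gamma$ and $1_{I''}\circ\gamma$, where $\gamma$ is a non-zero character and $I,I',I''$ are arcs whose centres satisfy $z''=z+z'+\frac12$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:kneser} to $\{f>0\}$ and $\{f'>0\}$, noting that $f''$ vanishes almost everywhere on $O$. In the case of equality, $I''$ is the complement of $I+I'$.
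\end{proof}

\subsection{Probabilistic tools}
In this subsection $P=[\ell]_p$ and $\ell\to\infty$. The first lemma is a local form of the spectral bound of Alon and Roichman~\cite{AR} for random Cayley graphs.

\begin{lem}\label{lem:spectral}
Let $W\subseteq[\ell]$. With probability at least $1-\ell^{-2}$, every $T\subseteq W$ with $(T-T)\cap P=\emptyset$ has size $O\big(\sqrt{|W|p^{-1}\log\ell}+p^{-1}\log\ell\big)$.
\end{lem}

\begin{proof}
Let $B_d$ be the adjacency matrix of the graph on $W$ that joins points at distance $d$, and let $D_d$ be its degree matrix. Degrees are at most $2$, so $\|B_d\|\le2$ and $\sum_dB_d^2\preceq2\sum_dD_d\preceq2|W|I$. For $Z=\sum_d(1_P(d)-p)B_d$, the matrix Bernstein inequality~\cite[Theorem 1.4]{Tropp} gives
\[
\Pr[\|Z\|\ge s]\le2\ell\exp\Big(-\frac{s^2/2}{2p|W|+2s/3}\Big).
\]
Hence $\|Z\|=O(\sqrt{p|W|\log\ell}+\log\ell)$ with the required probability. For $T$ as in the statement, $\langle Z1_T,1_T\rangle=-p|T|(|T|-1)$, and so $|T|\le1+\|Z\|/p$.
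\end{proof}

Let $\mathcal S=\{(x,y):1\le x<y,\ x+y\le\ell\}$. For $\mathcal F\subseteq\mathcal S$, let $\mathcal F_P$ consist of the pairs in $\mathcal F$ with $x,y,x+y\in P$. A Schur triple meets $O(\ell)$ others in one element and $O(1)$ others in two. For $p\le\ell^{-1/2}$ and fixed $\beta>0$, Janson's inequality~\cite{Ja} therefore yields
\begin{equation}\label{eq:janson}
\Pr\big[|\mathcal F_P|\le p^3|\mathcal F|-\beta\ell^2p^3\big]\le e^{-\Omega(\ell^2p^3)}.
\end{equation}

\begin{lem}\label{lem:diff}
Fix $\delta>0$ and let $\ell^2p^3=\omega(\log\ell)$. Whp $P\cap(T-T)$ contains a Schur triple for every $T\subseteq[\ell]$ with $|T|\ge\delta\ell$.
\end{lem}

\begin{proof}
We may assume $p\le\ell^{-1/2}$. Let $N=2\ell+1$ and $\beta=\delta^3/200$, and consider the functions $g(x,y)=\cos(2\pi(ax+by)/N)$ with $a,b\in\Z_N$. They have $O(\ell^3)$ level sets $\{g\ge s\}$ in all, so whp the event in~\eqref{eq:janson} occurs for none of these. By Chebyshev's inequality, whp also $|\mathcal S_P|\le p^3|\mathcal S|+\beta\ell^2p^3$. Integrating over $s\in[-1,1]$, we obtain for every $g$
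\begin{equation}\label{eq:cos}
\sum_{\mathcal S_P}g\ge p^3\sum_{\mathcal S}g-3\beta\ell^2p^3.
\end{equation}

Given $T$, put $\phi(x)=|T\cap(T+x)|/|T|$ and $\Phi(x,y)=\phi(x)\phi(y)\phi(x+y)$. On $[-\ell,\ell]$, viewed as $\Z_N$, the function $\phi$ has non-negative Fourier coefficients with sum $1$. Thus on $\mathcal S$ the function $\Phi$ is a convex combination of the functions $g$, and it satisfies~\eqref{eq:cos}. Moreover, $|T|^3\sum_{\Z^2}\Phi$ counts the solutions of $a_1+a_2+a_3=b_1+b_2+b_3$ in $T$, so it is at least $|T|^6/(3\ell)$. By symmetry,
$\sum_{\mathcal S}\Phi=\frac1{12}\sum_{\Z^2}\Phi-O(\ell)\ge\delta^3\ell^2/40$.
Hence $\Phi$ is positive somewhere on $\mathcal S_P$.
\end{proof}

\begin{cor}\label{cor:dense}
Fix $r\ge2$. Whp the following hold for every Schur $r$-colouring of every set containing $P$.
\begin{enumerate}
\item[(a)] If $p\ell=\omega(\log\ell)$, then at most $r-1$ colours are $(\delta,\ell)$-dense, where $\delta=\big(\frac{\log\ell}{p\ell}\big)^{1/(3r)}$.
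\item[(b)] If $\ell^2p^3=\omega(\log\ell)$ and $\delta\to0$ slowly enough, then at most $r-2$ colours are $(\delta,\ell)$-dense.
\end{enumerate}
\end{cor}

\begin{proof}
For $T,T'\subseteq[\ell]$, some translate of $T'$ meets $T$ in at least $|T||T'|/(2\ell)$ points. So if $j$ colours are $(\delta,\ell)$-dense, there is $T\subseteq[\ell]$ of size at least $(\delta/2)^j\ell$ that has a translate in each of them. No element of $P\cap(T-T)$ can have one of these colours. For $j=r$ this contradicts Lemma~\ref{lem:spectral}. For $j=r-1$ it makes $P\cap(T-T)$ monochromatic, contradicting Lemma~\ref{lem:diff}.
\end{proof}

A \emph{$P$-triangle} is a set of three integers whose distances all lie in $P$. These distances form a Schur triple.

\begin{lem}\label{lem:triangle}
Let $X\subseteq[\ell]$ have size $s$, where $s^2p^3\to\infty$. Whp every subset of $X$ of size at least $0.9s$ contains a $P$-triangle.
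\end{lem}

\begin{proof}
We count only triples in $X$ that are not arithmetic progressions. Let $Y_x$ be the number of $P$-triangles containing $x$, and put $m=s^2p^3/2$, so that $\E Y_x\sim m$. Among the triples containing $x$, a given distance occurs in $O(s)$ and a given pair of distances in $O(1)$. Thus $\operatorname{Var}Y_x=O(s^2p^3+s^3p^5)=o(m^2)$, uniformly in $x$. By Markov's inequality, whp $\sum_x|Y_x-m|=o(sm)$. There are then $(\frac13+o(1))sm$ triangles, and any $0.1s$ points meet at most $(0.1+o(1))sm$ of them.
\end{proof}

\begin{lem}\label{lem:sparse}
Let $X\subseteq[\ell]$ have size $s\ge\ell^{1/2}$, where $s^2p^3\to\infty$. Then whp $X\cup P$ is $2$-Schur.
\end{lem}

\begin{proof}
By~\cite[Theorem 1.6(1)]{DKM}, the conclusion holds if $\ell^{1/2}\le s\le\ell/2$ and $p=\omega((\ell^{13}s)^{-1/27}\log\ell)$. As $17\cdot0.76<13$, this covers $s\le\ell^{0.76}$.

For larger $s$ we have $\ell p^{-1}\log\ell=o(s^2)$. Apply Lemma~\ref{lem:spectral} to all the sets $W_z=X\cap(X+z)$ with $|z|<\ell$, whose sizes sum to $s^2$. Suppose that a Schur $2$-colouring of $X\cup P$ splits $X$ into $R$ and $B$. No difference of $R\cap(B+z)\subseteq W_z$ lies in $P$, so by Cauchy--Schwarz
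\[
|R||B|=\sum_z|R\cap(B+z)|=O\big(s\sqrt{\ell p^{-1}\log\ell}+\ell p^{-1}\log\ell\big)=o(s^2).
\]
By Lemma~\ref{lem:triangle}, the larger class contains a $P$-triangle. Its three distances must all have the other colour, a contradiction.
\end{proof}

\section{Dense base sets}\label{sec:dense}

\subsection{Proof of the $0$-statement of Theorem~\ref{thm:main}}\label{sec:zero}
If $t\ge n/100$ or $r\ge k+3$, let $A$ be any $(k+1)$-colourable set of the required size. Whp $[n]_p$ is empty if $p=o(n^{-1})$, sum-free if $p=o(n^{-2/3})$, and $2$-colourable if $p=o(n^{-1/2})$. So the remaining $r-k-1$ colours suffice for it. This argument works for every $k$ and every $t=\Omega(n)$.

For smaller $t$ we use a variant of the cycle counting in~\cite{GRR,DKM}.

\begin{lem}\label{lem:forest}
If $np^2\to0$ and $s^2p^3\to0$, then whp $[n]_p$ has a red/blue Schur colouring in which all its elements in $[s]$ are red.
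\end{lem}

\begin{proof}
Consider the hypergraph of Schur triples in $[n]_p$. In expectation it has $O(np^2)$ edges $\{x,2x\}$, $O(n^2p^4)$ pairs of $3$-edges sharing two vertices, and $O(s^2p^3)$ $3$-edges with two vertices in $[s]$. Two vertices lie in at most two $3$-edges, so the expected number of loose cycles is at most $\sum_{j\ge3}(2np^2)^j$. Hence whp the hypergraph is a $3$-uniform linear forest in which each edge has at most one vertex in $[s]$.

Colour one vertex of each component red and work outwards. Each edge brings two new vertices. Colour one that lies outside $[s]$ blue, and the other red.
\end{proof}

Now let $t<n/100$, put $h=\lfloor n/q\rfloor-t$, and take $A=(h,n]$. The interval $(h,qh]$ is $k$-colourable; for $k=2$ use the classes $(h,2h]\cup(4h,5h]$ and $(2h,4h]$. It remains to colour $T=(qh,n]$ and $[h]_p$ with $r-k$ new colours. Since $|T|\le10t$ and $\min T>2h$, a Schur triple in $T\cup[h]$ that meets $T$ consists of two elements of $T$ and one of $[10t]$.

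If $r=k+1$, then whp $[h]_p$ is sum-free and misses $[10t]$, so one colour suffices. If $r=k+2$, we colour $T$ blue and apply Lemma~\ref{lem:forest} with $s=10t$.\qed

\subsection{Proof of the $1$-statement of Theorem~\ref{thm:main}}
We shall look for the following configuration.

\begin{prop}\label{prop:gadget}
For $k\in\{1,2\}$ there is a positive integer $L$ with the following property. Let $(x_1,d_1,x_1')$ and $(x_2,d_2,x_2')$ be Schur triples with $x_1'\le x_2$, and let $H$ be the set of their entries. Let $S$ be the set of non-negative differences of $H\cup\{0\}$. Then for all integers $y$ and $g\ge1$, the set
\begin{equation}\label{eq:gadget}
H\cup\{Lg\}\cup\big\{|ay+s+ig|: a\in[q-1],\ s\in S,\ |i|\le L^2\big\}
\end{equation}
is $(k+1)$-Schur, provided that it does not contain $0$.
\end{prop}

We postpone the proofs of this proposition and of Theorem~\ref{thm:far} to Section~\ref{sec:limits}, and first deduce the $1$-statement. Write $P=[n]_p$. It suffices to prove the statement along a subsequence of any given sequence of values of $n$, so we pass to subsequences freely.

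If $r\ge k+3$, or if $r=k+2$ and $t\le n^{3/4}$, then Theorem~\ref{thm:random} applies. If $r=k+1$ and $t\le n^{2/3}$, we use Theorem~\ref{thm:ahp} when $k=1$. When $k=2$ we use Theorem~\ref{thm:far}(b), as $A$ is $\Omega(n)$-far from $1$-colourable. This leaves the two situations
\[
r=k+1,\quad t\ge n^{2/3},\quad tp\to\infty
\qquad\text{and}\qquad
r=k+2,\quad t\ge n^{3/4},\quad t^2p^3\to\infty.
\]

If $A$ is $\Omega(n)$-far from $k$-colourable, we are done by Theorem~\ref{thm:far}. Otherwise Theorem~\ref{thm:stab} gives $|A\triangle E|=o(n)$ for some $E\in\{E_{\rm int},E_{\rm mod}\}$. Put $X=A\setminus E$ and $u=|X|$. Since $|E|=M_k(n)$,
\[
t\le u=o(n)\qquad\text{and}\qquad|E\setminus A|<u.
\]
Define the \emph{depth} of $x\in[n]\setminus E$ to be $n/q-x$ if $E=E_{\rm int}$, and $n/q$ if $E=E_{\rm mod}$. Let $X_0$ consist of the $\lceil u/100\rceil$ smallest elements of $X$, and let $v$ be the least depth in $X_0$.

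\medskip\noindent\textbf{Case I: $v\le Cu$ for a constant $C\ge1$.}
Here $E=E_{\rm int}$. Put $b=\lfloor n/q\rfloor$ and $W=\lceil Cu\rceil$. Let $A^\circ$ be the part of $A$ that lies in the disjoint \emph{windows} $ab+[-qW,qW]$, $a\in[q]$. We show that $A^\circ$ is $u/100$-far from $k$-colourable.

Let $A'$ be obtained from $A^\circ$ by deleting fewer than $u/100$ elements. Call an integer \emph{missing} if it lies in $(b,n]$ and in a window, but not in $A'$. At most $1.01u$ integers are missing. We have $|A'\cap[b-W,b]|\ge0.98u-1$, so the set
\[
Y=\big(A'\cap[b-W,b]\big)\cup(b,b+u/20]
\]
has more than $1.02u$ elements, and $g_1=\min Y\le b-0.97u$.

We choose $g_2,\dots,g_q\in Y$ in turn so that $g_i+\dots+g_j\in A'$ for all $i\le j$. For any candidate $g_j\in Y$, this sum lies in window $j-i+1$. It is also at most $n$, because a sum of all $q$ terms is at most $qb-0.97u+4u/20$. So the sum either lies in $A'$ or is missing. Each missing integer lies in only one window and thus excludes at most one candidate, so a valid choice exists. Applying~\eqref{eq:clique} to $0$ and the partial sums $g_1+\dots+g_j$ shows that $A'$ is $k$-Schur.

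The map $ab+z\mapsto4qWa+z$, defined for $0\le a\le q$ and $|z|\le qW$, preserves Schur triples in both directions. It fixes $[qW]$ and sends $A^\circ$ into $[n']$, where $n'=(4q+1)qW=\Theta(u)$. Theorem~\ref{thm:far}, applied in $[n']$ with $\eta=1/(4q+1)$, shows that whp $A^\circ\cup[qW]_p$ is $r$-Schur.

\medskip\noindent\textbf{Case II: $v=\omega(u)$.}
Now there is room to avoid the elements of $E\setminus A$.

\begin{clm}\label{clm:place}
Let $x\in[n]\setminus E$ have depth at least $w=\omega(u)$. Let $B$ have $o(w)$ elements in every interval of length $w$. Let $Q\subseteq[-o(w),x+o(w)]$ be a set of $O(1)$ integers, all divisible by $q$ if $E=E_{\rm mod}$. Then there is an integer $y$ with $|ay+s|\in A\setminus B$ for all $a\in[q-1]$ and $s\in Q$.
\end{clm}

\begin{proof}
Let $J=[\frac w{4q},\frac w{2q}]$. Consider the integers $y\in n/q+J$ if $E=E_{\rm int}$, and the integers $y\in-J$ with $y\equiv1\pmod q$ if $E=E_{\rm mod}$. For each of these $\Omega(w)$ values, all the numbers $|ay+s|$ lie in $E$. For given $a$ and $s$, only $o(w)$ values put $|ay+s|$ in $B\cup(E\setminus A)$.
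\end{proof}

\noindent\textbf{Case II.1: $r=k+1$.}
Split $X_0$ into a lower half $X_1$ and an upper half $X_2$. Each has $\Omega(u)$ positive differences, and $up\to\infty$. So whp for $j=1,2$ there are $x_j,x_j'\in X_j$ with $d_j=x_j'-x_j\in P$. Whp $P\cap[u]$ also contains a number $Lg$ with $q\mid g$. Apply Claim~\ref{clm:place} with $x=x_2'$, $w=v$, $B=\emptyset$ and
\[
Q=\{s+ig:s\in S,\ |i|\le L^2\},
\]
noting that $|ig|\le Lu=o(v)$. This places the set~\eqref{eq:gadget} inside $A\cup P$, which is therefore $(k+1)$-Schur.

\medskip\noindent\textbf{Case II.2: $r=k+2$, and at least half of $X_0$ has depth below $u\log n$.}
These elements lie in an interval of $\ell=\min\{n,\lceil qu\log n\rceil\}\ge v$ integers. Split them into a lower half $X_1$ and an upper half $X_2$, and let $X_3$ be the set of multiples of $qL$ in $[u]$. Whp the conclusion of Lemma~\ref{lem:triangle} holds for $X_1$, $X_2$ and $X_3$, and that of Corollary~\ref{cor:dense}(a) holds for $\ell$.

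Suppose that $A\cup P$ has a Schur $r$-colouring. As $p\ell\ge n^{1/4}$, some colour class $B$ has at most $n^{-\Omega(1)}\ell=o(u)$ elements in every interval of $\ell$ integers. Hence each of $X_1\setminus B$, $X_2\setminus B$ and $X_3$ contains a $P$-triangle. Each triangle has a distance outside $B$, since $B$ is sum-free. We can thus choose $x_j,d_j,x_j'$ and $Lg$ as in Case II.1, all outside $B$. Claim~\ref{clm:place} now places the set~\eqref{eq:gadget} inside $(A\cup P)\setminus B$. That set has a Schur colouring with $k+1$ colours, contradicting Proposition~\ref{prop:gadget}.

\medskip\noindent\textbf{Case II.3: $r=k+2$, and at least half of $X_0$ has depth at least $u\log n$.}
Put $w=\lfloor u\log n\rfloor$, and let $D$ consist of all elements of $[n]\setminus E$ of depth at least $w$. Then $D$ is $[n']$ or $q\cdot[n']$ for some $n'\le n$, and $|A\cap D|\ge u/200$. By Lemma~\ref{lem:sparse}, whp $(A\cup P)\cap D$ is $2$-Schur. Since $w^2p^3=\omega(\log n)$, whp the conclusion of Corollary~\ref{cor:dense}(b) holds with $\ell=w$.

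Suppose that $A\cup P$ has a Schur $r$-colouring. Then there are two colours whose union $B$ has $o(w)$ elements in every interval of length $w$. As $B$ is $2$-colourable, some $x\in(A\cup P)\cap D$ lies outside $B$. Take $y$ from Claim~\ref{clm:place} with $Q=\{0,x\}$. All distances between the $q+1$ integers $-x,0,y,\dots,(q-1)y$ have one of the other $k$ colours, contradicting~\eqref{eq:clique}.\qed

\section{Limits of colourings}\label{sec:limits}

\subsection{Fourier limits}
We use a simple form of the limits studied in~\cite{Sz}. Fix a non-principal ultrafilter on an infinite set of indices $n$. From now on, limits in $n$ are taken along it, and statements about $n$ are required to hold on a member of it.

Let $N=N(n)\to\infty$ be primes. The ultraproduct $\Gamma$ of the groups $\Z_N$ is a vector space over $\mathbb Q$. For a uniformly bounded sequence $f=(f_n)$ of functions on $\Z_N$ and $\gamma=(\gamma_n)\in\Gamma$, put
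\[
\hat f(\gamma)=\lim\E_xf_n(x)\e(-\gamma_nx/N).
\]
By Parseval's identity $\hat f$ is square-summable. Its support, the \emph{spectrum} of $f$, is therefore countable.

Let $V=V_1\oplus V_2$ be a countable subspace of $\Gamma$, and let $K=K_1\times K_2$ be its dual group. Both factors are compact and metrisable. They are also connected, because $V$ is torsion-free. If $V$ contains the spectrum of $f$, define $\tilde f=\sum_\gamma\hat f(\gamma)\,\e\circ\gamma\in L^2(K)$. A trigonometric polynomial $\tau=\sum a_\gamma\,\e\circ\gamma$ on $K$ lifts to the functions $\tau_n(x)=\sum a_\gamma\e(\gamma_nx/N)$, and lifting respects products and conjugates.

\begin{lem}\label{lem:limit}
For sequences with spectrum in $V$, the map $f\mapsto\tilde f$ is linear, sends $(\tau_nf_n)$ to $\tau\tilde f$, and satisfies $\int\tilde f=\lim\E f_n$. If $f\ge0$ then $\tilde f\ge0$. For real sequences, $\Lambda(\tilde f,\tilde g,\tilde h)=\lim\Lambda(f_n,g_n,h_n)$.
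\end{lem}

\begin{proof}
The first sentence follows from the definitions. If $f\ge0$, then $\int|\tau|^2\tilde f=\lim\E|\tau_n|^2f_n\ge0$ for every $\tau$. The functions $|\tau|^2$ are uniformly dense among non-negative continuous functions, so $\tilde f\ge0$. Finally, on each group $\Lambda(f,g,h)=\sum\hat f\hat g\overline{\hat h}$. The terms with $|\hat f|<\delta$ contribute $O(\delta)$ by Cauchy--Schwarz. There are $O(\delta^{-2})$ other terms, and they converge if $\delta$ is not a value of $|\hat f|$. Let $\delta\to0$.
\end{proof}

\subsection{Patterns}
A \emph{pattern} is a triple $\phi=(\phi_0,\phi_1,\phi_2)$ of measurable functions $K_2\to[0,1]$ with sum $1$, whose masses $\mu_c=\int\phi_c$ satisfy $\mu_0\le\frac12$. It is \emph{tied} if $\mu_1=\mu_2$, and \emph{pure} if $\mu_1=0$ or $\mu_2=0$. Patterns $\phi,\phi',\phi''$ are \emph{compatible} if $\Lambda(\phi_c,\phi_c',\phi_c'')=0$ for each $c$.

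For a compatible triple write $\Sigma_c=\mu_c+\mu_c'+\mu_c''$. By Corollary~\ref{cor:kneser}, $\Sigma_c\le1$ whenever its three terms are positive. For $c=0$ this bound also holds when a term vanishes. Thus we always have
\begin{equation}\label{eq:sigma}
\Sigma_0\le1\qquad\text{and}\qquad\Sigma_1+\Sigma_2\ge2.
\end{equation}

\begin{lem}\label{lem:tie}
Each tied pattern can be given a value $\theta\in\T$, a Borel function of its Fourier coefficients, so that every compatible triple of tied patterns satisfies $\theta+\theta'=\theta''$ and $\|\theta\|,\|\theta'\|,\|\theta''\|\ge\frac14$.
\end{lem}

\begin{proof}
Fix a translation-invariant total order on the character group $V_2$. Suppose that $\gamma>0$ and that $I$ is an arc with centre $z$ and length in $(0,1)$. The Fourier transform of $1_I\circ\gamma$ is supported on $\Z\gamma$, and its value at $\gamma$ is a positive multiple of $\e(-z)$. Moreover, $\gamma$ is the unique positive character that maximises its modulus.

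For a tied pattern $\phi$, let $\gamma$ be the unique positive maximiser of $|\hat\phi_1|$. Define $\theta$ by requiring $\hat\phi_1(\gamma)\overline{\hat\phi_2(\gamma)}$ to be a positive multiple of $\e(\theta)$. If this does not define a value, put $\theta=0$.

In a compatible triple of tied patterns, all masses of colours $1$ and $2$ are at least $\frac14$, so $\Sigma_0=\Sigma_1=\Sigma_2=1$. The equality case of Corollary~\ref{cor:kneser} thus applies to colours $1$ and $2$, with characters $\gamma_1,\gamma_2>0$. We claim that $\gamma_1=\gamma_2$. This is clear if one of the patterns has $\mu_0=0$, since it then has $\phi_2=1-\phi_1$.

Otherwise the equality case also applies to colour $0$, with a character $\gamma_0>0$. Let $\gamma=\min\{\gamma_0,\gamma_1,\gamma_2\}$. In each of the three patterns, $\hat\phi_c(\gamma)\ne0$ exactly when $\gamma_c=\gamma$, and $\sum_c\hat\phi_c(\gamma)=0$. So at least two colours have $\gamma_c=\gamma$. If exactly two do, their coefficients are opposite in each pattern. Then the products $\hat\phi_c(\gamma)\hat\phi_c'(\gamma)\overline{\hat\phi_c''(\gamma)}$ for these two colours are opposite too. But both are negative, by the relation between the centres. This proves the claim.

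In each pattern, $\theta$ is therefore the centre of the arc of colour $2$ minus the centre of the arc of colour $1$. These arcs do not overlap and have length at least $\frac14$, so $\|\theta\|\ge\frac14$. Subtracting the two relations between centres gives $\theta+\theta'=\theta''$.
\end{proof}

A pattern has \emph{type} $1$ if $\mu_1>\mu_2$, or if it is tied and $\theta\in(\frac13,\frac23]$. Otherwise it has type $2$. A pattern of type $c$ has $\mu_c\ge\frac14$, and $\mu_c\ge\frac12$ if it is pure.

\begin{lem}\label{lem:type}
Three compatible patterns never all have the same type.
\end{lem}

\begin{proof}
If all have type $c$, then $\Sigma_{3-c}\le\Sigma_c\le1$. By~\eqref{eq:sigma} equality holds, so all three are tied. This contradicts Lemma~\ref{lem:tie}, because both $(\frac13,\frac23]$ and $[\frac14,\frac13]\cup(\frac23,\frac34]$ are sum-free in $\T$.
\end{proof}

\begin{lem}\label{lem:pure}
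Let $\phi^{ij}$, $0\le i<j\le4$, be patterns such that $\phi^{ij},\phi^{jl},\phi^{il}$ are compatible whenever $i<j<l$. Then the edges $ij$ of each type form a $5$-cycle, and all ten patterns are pure.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:type}, the types colour the complete graph on five vertices without a monochromatic triangle, so they form two $5$-cycles. Each edge $f$ lies in a unique triangle whose other edges $f',f''$ both have the opposite type. Call these the \emph{parents} of $f$. Put $\lambda=|\mu_1-\mu_2|$. If $f$ has type $c$ and is not pure, then in this triangle $\Sigma_{3-c}\le1\le\Sigma_c$, which gives
\begin{equation}\label{eq:parents}
\lambda(f')+\lambda(f'')\le\lambda(f)<1.
\end{equation}

Suppose that some edge is not pure, and choose such an edge $f$ with $\lambda(f)$ least. Pure edges have $\lambda\ge\frac12$, so one parent, say $f'$, is not pure. Minimality and~\eqref{eq:parents} then show that $f''$ is tied. Tied edges are not pure, so by~\eqref{eq:parents} their parents are tied. The grandparents of an edge are the four other edges of its cycle, and every edge is a parent. Hence all ten edges are tied. By Lemma~\ref{lem:tie}, the five points $0,\theta^{01},\dots,\theta^{04}$ of $\T$ are pairwise at distance at least $\frac14$, which is impossible.
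\end{proof}

\subsection{Proof of Theorem~\ref{thm:far}}
Let $r=k+1$ in part (a) and $r=k+2$ in part (b). Put $\ell=\lfloor\eta n\rfloor$ and $P=[\ell]_p$. In a Schur $r$-colouring of $A$, at least $k+1$ colours appear $\eps n/2$ times or more, and are therefore $(\eps/4,\ell)$-dense. For $k\ge3$ the theorem thus follows from Corollary~\ref{cor:dense}.

Let $k\le2$, and suppose that for infinitely many $n$ the set $A\cup P$ is $r$-colourable with probability at least $\beta>0$. We may assume $p\le n^{-1/2}$. Take the ultrafilter on these $n$, and view $A$ in $\Z_N$ for a prime $N\in(2n,4n]$. Let $V_1=\{\gamma^1,\gamma^2,\dots\}$ be the $\mathbb Q$-span of the spectrum of $1_A$. Then $F=\tilde1_A$ is a function on $K_1$. Put $\sigma=\int F^2$.

\medskip\noindent\textbf{Choosing the random set.}
Let $\rho(x)=|A\cap(A+x)|/N$, and for fixed $m\ge1$ define
\begin{align*}
Z_m&=\{x\in\Z_N:\rho(x)>\sigma+1/m\},\\
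B_m&=\{d\in[\ell]:\|\gamma^i_nd/N\|\le1/m\text{ for all }i\le m\}.
\end{align*}
The Fourier coefficients of $\rho$ are the squared moduli of those of $1_A$. For any $\delta>0$, those exceeding $\delta^2$ sum to at most $\sigma+o(1)$, and the others form a function of $L^2$-norm at most $\delta$. Hence $|Z_m|=o(n)$. By the pigeonhole principle, $B_m$ contains all distances of some set of $\Omega_m(n)$ points of $[\ell]$. So it has $\Omega_m(n)$ elements and $\Omega_m(n^2)$ Schur triples.

A \emph{block} is a single integer if $r=k+1$, and a Schur triple if $r=k+2$. Let $\mathcal E_m$ be the event that $P\cap B_m$ contains $m$ blocks such that no two elements of different blocks differ by a member of $Z_m$. Then $\lim\Pr[\mathcal E_m]=1$. Indeed, we may couple $P$ to contain $m$ independent copies of $[\ell]_{p/m}$ and pick one block from each in turn. Earlier blocks forbid only $o(n)$ integers, and for triples we can use~\eqref{eq:janson}.

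Letting $m$ grow slowly with $n$, we can fix outcomes $P$ and Schur $r$-colourings of $A\cup P$ such that $\mathcal E_m$ holds for each fixed $m$. If $r=k+2$, then by Corollary~\ref{cor:dense}(a) we can also arrange that one colour appears only $o(n)$ times, and we set that colour aside. Call the remaining colours $0,\dots,k$. Every block meets one of them, so for each $m$ some colour meets at least $m/3$ of the blocks. We may assume that this is colour $0$ for infinitely many $m$.

Let $A_c$ be the part of $A$ with colour $c$, with $A_2=\emptyset$ if $k=1$. Extend $V_1$ to $V=V_1\oplus V_2$ containing the spectra of the $1_{A_c}$, and put $F_c=\tilde1_{A_c}$. By Lemma~\ref{lem:limit},
\[
F_c\ge0,\qquad \sum_cF_c(\xi,v)=F(\xi),\qquad\Lambda(F_c)=0.
\]

\begin{clm}
The function $G(\xi)=\int_{K_2}F_0(\xi,v)\,dv$ satisfies $G\le F/2$ almost everywhere.
\end{clm}

\begin{proof}
Let $D$ be a list of at least $m/3$ elements of colour $0$ from different blocks. For $d\in D$, the points $x$ and $x+d$ are never both in $A_0$, so
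\[
1_{A_0}(x)1_A(x+d)+1_A(x)1_{A_0}(x+d)\le1_A(x)1_A(x+d).
\]
Let $\psi$ be the squared modulus of a trigonometric polynomial on $K_1$, and let $\tau$ be a real trigonometric polynomial on $K_1$. For large $m$, translation by $d\in B_m$ changes $\psi_n$ and $\tau_n$ by $O(1/m)$, with constants depending on $\psi$ and $\tau$. Put $h^\pm(x)=\E_{d\in D}1_A(x\pm d)$. Multiplying the last display by $\psi_n(x)$ and averaging gives
\begin{equation}\label{eq:half}
\E\,\psi_n1_{A_0}(h^++h^-)\le\E\,\psi_n1_Ah^++O(1/m).
\end{equation}
By the choice of the blocks, $\|h^\pm\|_2^2=\E_{d,d'\in D}\,\rho(d-d')\le\sigma+4/m$. Consequently
\[
\lim\|h^\pm-\tau_n\|_2^2\le\sigma-2\langle F,\tau\rangle+\|\tau\|_2^2+O(1/m)=\|F-\tau\|_2^2+O(1/m).
\]
Use this to replace $h^\pm$ by $\tau_n$ in~\eqref{eq:half}. Take the limit in $n$, then let $m\to\infty$, and finally let $\tau\to F$ in $L^2$. We obtain $2\int\psi GF\le\int\psi F^2$. As $\psi$ was arbitrary, $2GF\le F^2$. Since $0\le G\le F$, the claim follows.
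\end{proof}

\noindent\textbf{Recolouring.}
By the claim, $(F_c(\xi,\cdot)/F(\xi))_c$ is a pattern for almost every $\xi$ with $F(\xi)>0$. By Fubini's theorem, the patterns at $\xi$, $\xi'$ and $\xi+\xi'$ are compatible for almost every pair for which all three are defined. Let $R_c\subseteq K_1$ be the set of points whose pattern has type $c$. It is measurable, and Lemma~\ref{lem:type} gives $\Lambda(1_{R_c}F)=0$.

If $k=1$, then every pattern has type $1$. So $\Lambda(F)=0$, and $A$ has $o(n^2)$ Schur triples. If $k=2$, choose a trigonometric polynomial $0\le\tau\le1$ close to $1_{R_1}$ in $L^2$. Split $A$ into $A'=\{x\in A:\tau_n(x)\ge\frac12\}$ and $A''=A\setminus A'$. Then $1_{A'}\le4\tau_n^21_A$ and $1_{A''}\le4(1-\tau_n)^21_A$, whence
\[
\lim\Lambda(1_{A'})\le64\Lambda(\tau^2F),\qquad\lim\Lambda(1_{A''})\le64\Lambda((1-\tau)^2F).
\]
Both bounds tend to $0$ as $\tau\to1_{R_1}$. In either case, Theorem~\ref{thm:removal} makes $A$ $k$-colourable after fewer than $\eps n$ deletions, a contradiction.\qed

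\subsection{Proof of Proposition~\ref{prop:gadget}}
Suppose that for each $n$ there is a counterexample with $L=n!$. Give it a Schur colouring with colours $0,\dots,k$, in which $Lg$ has colour $0$. List $S$, which has at most $22$ elements and contains $H$, in increasing order. We may assume that the length of this list, the solutions of $s+s'=s''$ in it, and the positions and colours of the entries of the two triples do not depend on $n$.

Take a prime $N\in(4L^2,8L^2]$ and let $I=[-L^2,L^2]\subseteq\Z_N$. Let $U^c_{a,s}$ be the set of $i\in I$ for which $|ay+s+ig|$ has colour $c$. Whenever the sets involved are defined, we have:
\begin{enumerate}
\item[(i)] $U^c_{a,s}+U^c_{a',s'}$ is disjoint from $U^c_{a+a',s+s'}$;
\item[(ii)] $U^c_{a,s}$ is disjoint from $U^c_{a,s+h}$ if $h\in H$ has colour $c$;
\item[(iii)] $U^0_{a,s}$ is disjoint from $U^0_{a,s}+L$.
\end{enumerate}

Let $V_1$ be the $\mathbb Q$-span of $\iota=(1,1,\dots)\in\Gamma$. Let $V=V_1\oplus V_2$ contain the spectra of all Boolean combinations $U$ of the sets $U^c_{a,s}$. For almost every $\xi\in K_1$, the formula $\nu_\xi(U)=\int\tilde1_U(\xi,v)\,dv$ defines a finitely additive probability measure on these combinations.

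The Fourier coefficient of $1_I$ at $j\in[-N/2,N/2]$ is $O(1/|j|)$, so the spectrum of $1_I$ lies in $\Z\iota$. There its coefficients are those of the arc $[-\alpha,\alpha]$, where $\alpha=\lim L^2/N\ge\frac18$. Hence $\nu_\xi(I)=1$ for almost every $\xi$ with $\|\iota(\xi)\|<\frac18$.

Every fixed positive integer eventually divides $L$, and $L=o(N)$. So translation by $L$ changes the lift of any trigonometric polynomial $\tau$ on $K_1$ by $o(1)$. With (iii) this gives $2\int|\tau(\xi)|^2\nu_\xi(U^0_{a,s})\,d\xi\le\int|\tau|^2$. Therefore $\nu_\xi(U^0_{a,s})\le\frac12$ almost everywhere.

Choose $\xi_0,\dots,\xi_{q-1}$ independently and uniformly from $\{\xi:\|\iota(\xi)\|<\frac1{16}\}$. For $i<j$ and $s\in S$, put
\[
\phi^{ij,s}=\big(\tilde1_{U^c_{j-i,s}}(\xi_j-\xi_i,\cdot)\big)_{c=0,1,2}.
\]
Almost surely these are all patterns. By (i), almost surely $\phi^{ij,s},\phi^{jl,s'},\phi^{il,s+s'}$ are compatible whenever they are defined. Fix such a choice.

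Call $ij$ an \emph{outer} edge if $i=0$ or $j=q-1$. For an outer edge, $\phi^{ij,s}$ is pure and its type does not depend on $s$. This is trivial for $k=1$. For $k=2$, apply Lemma~\ref{lem:pure} with shift $s$ on the edges at vertex $0$ and shift $0$ on the others. It shows that $\phi^{0j,s}$ is pure. Vertex $j$ meets two edges of each type, so the type of $0j$ is determined by the three other edges at $j$, which do not involve $s$. Vertex $4$ is treated in the same way.

Call a pure pattern \emph{balanced} if $\mu_0=\frac12$. Let $ij$ be an outer edge of type $c$, let $h\in H$ have colour $c$, and let $s,s+h\in S$. Both $\phi^{ij,s}$ and $\phi^{ij,s+h}$ have $\mu_c\ge\frac12$, and by (ii) these masses sum to at most $1$. Hence
\begin{equation}\label{eq:balanced}
\phi^{ij,s}\text{ and }\phi^{ij,s+h}\text{ are balanced.}
\end{equation}

If colours $1$ and $2$ both appear on $H$, then by~\eqref{eq:balanced} the compatible patterns $\phi^{01,0}$, $\phi^{14,0}$ and $\phi^{04,0}$ are all balanced. This gives $\Sigma_0=\frac32$, contrary to~\eqref{eq:sigma}. So $H$ uses only colour $0$ and one other colour $c$.

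The first Schur triple is not monochromatic, so it has an entry $h$ of colour $c$, and $h\le x_1'\le x_2$. Choose an edge $0j$ of type $c$. Applying~\eqref{eq:balanced} with $s=0$, $x_2-h$ and $x_2'-h$ shows that $\phi^{0j,s}$ is balanced for each $s\in\{0,x_2,x_2'\}$. With respect to $\nu_{\xi_j-\xi_0}$, the sets $U^0_{j,s}$ and $U^c_{j,s}$ are then complementary halves, up to null sets.

Any two of these three values of $s$ differ by an element of $H$, which has colour $0$ or $c$. By (ii), either the two sets of colour $0$ or the two sets of colour $c$ are disjoint. In both cases the sets of colour $0$ meet in a null set. We have found three almost disjoint sets of measure $\frac12$ in a probability space, a contradiction.\qed

\section{Concluding remarks}\label{sec:conc}

Theorem~\ref{thm:main} gives the threshold at every size for three colours. For $r\ge4$ our results fall short of a full solution of Problem~2 of~\cite{DKM} in two respects.

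The first is the logarithm in Corollary~\ref{cor:allk}. The recolouring in Lemma~\ref{lem:type} has no slack: three patterns carry total mass $3$, and Kneser's inequality allows each colour mass $1$. With a fourth colour this count gives no information.

\begin{prob}
Is it true for all $k\ge3$ and $\eps>0$ that $\omega(1)$ random integers make any subset of $[n]$ of size $M_k(n)+\eps n$ whp $(k+1)$-Schur?
\end{prob}

The second is the range $k\ge3$, $t=o(n)$. Our $0$-statement uses the fact that an interval is a largest $k$-colourable set, and our $1$-statement uses stability. The answer for larger $k$ may therefore depend on the shape of the extremal sets.

\begin{prob}
For which $k\ge3$ does the formula of Theorem~\ref{thm:main} hold when $t=o(n)$?
\end{prob}

\end{document}
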